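\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\bbC{{\mathbb C}}
\def\bbZ{{\mathbb Z}}
\def\cB{{\mathcal B}}
\def\cH{{\mathcal H}}
\def\ess{{\rm ess}}

\begin{document}

\title[The band formula for Bergman-Toeplitz operators]{A short proof of the band formula for Bergman-Toeplitz operators in periodic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 47A10, 47B35; secondary 30H20, 47A53}

\begin{abstract}
A theorem of Taskinen concerns Toeplitz operators with bounded periodic symbols on the Bergman space of a periodic planar domain. It identifies both the spectrum and the essential spectrum with the union of the spectra of the Floquet fibres. We give a short, self-contained proof. The sesquilinear forms of all the operators involved are moved to one fixed space of periodic analytic functions, where the Floquet parameter $\eta$ appears only in the scalar weight $e^{-2\eta\,{\rm Im}\,z}$. The proof uses no estimates for the projections onto the fibres and no regularity of the boundary.
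\end{abstract}

\maketitle

\section{Introduction.}\label{sec1}

Let $\Pi$ be a 1-periodic planar domain lying in a horizontal strip, and let $\varpi$ be its periodic cell. A bounded 1-periodic function $a$ defines a Toeplitz operator $T_a$ on the Bergman space $A^2(\Pi)$. It also defines Toeplitz-type operators $T_{a,\eta}$ on the spaces $A^2_\eta(\varpi)$ of analytic functions with Floquet multiplier $e^{i\eta}$. The main result of Taskinen \cite{T2} is the formula
\begin{equation}\label{band}
\sigma(T_a)=\sigma_\ess(T_a)=\bigcup_{\eta\in[-\pi,\pi]}\sigma(T_{a,\eta}),
\end{equation}
an analogue of the band description of the spectra of periodic elliptic operators, \cite{Ku}, \cite{RS}. It is applied in \cite{T2} to construct Toeplitz operators on the disc whose essential spectra have many components. Our aim is to give a simpler proof of \eqref{band}, see Theorem \ref{main}.

The proof in \cite{T2} starts from two results of \cite{T1}: the description of the range of the Floquet transform on $A^2(\Pi)$, and the decomposition of the Bergman projection. Since the spaces $A^2_\eta(\varpi)$ move with $\eta$, it continues with a H\"older estimate for the orthogonal projections onto them and with a comparison of resolvents acting in different spaces. The union in \eqref{band} is then shown to be closed, and singular sequences are built from cut-offs and translations. Taskinen and Zhang \cite{TZ} have adapted this method to doubly periodic domains, which we do not treat. We know of no other proof of \eqref{band}.

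Our argument rests on the following observation. Since $T_a-\lambda I=T_{a-\lambda}$, one only has to decide when $T_a$ is invertible or Fredholm. Both properties survive the passage from $T$ to $V^*TV$ for any isomorphism $V$, unitary or not, and this passage is just a substitution in the form $\int af\bar g\,dA$, which contains no projection. Substituting $f=e^{i\eta z}u$ and $g=e^{i\eta z}v$ with periodic $u,v$, we get
\[
\int_\varpi a(z)\,e^{-2\eta\,{\rm Im}\,z}\,u(z)\overline{v(z)}\,dA(z).
\]
The space is now fixed and the continuity in $\eta$ is evident. Parseval's identity shows that $T_a$ corresponds in the same way to the integral of these forms over $\eta$, and \eqref{band} follows in a few lines. No result of \cite{T1} or \cite{T2} is assumed.

The individual tools are not new. Writing a quasiperiodic function as an exponential times a periodic one is classical, see \cite{Ku}, Section 4. The analytic factor $e^{i\eta z}$ occurs as an auxiliary device in the proof of Lemma 3.5 of \cite{T1} and in Section 3 of \cite{T2}. Proposition \ref{prop} is a non-unitary version of Theorem 3.6 of \cite{T1}, and we take the Gaussian approximation in its proof from that paper. The weight $e^{-2\eta\,{\rm Im}\,z}$ is familiar from Vasilevski's diagonalization of Toeplitz operators whose symbols depend on ${\rm Im}\,z$ only, \cite{V}. Localizing in $\eta$, as we do in the last step, is the usual way to find the spectrum of a direct integral; compare \cite{RS}, Section XIII.16, and \cite{T2}, Section 4. The simplification comes from using $V^*TV$ in place of unitary equivalences and similarities.

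We now fix the notation. We write $z=x+iy$. For an open set $\Omega\subset\bbC$, the inner product and norm of $L^2(\Omega)$ with respect to the area measure $dA$ are $(\cdot|\cdot)_\Omega$ and $\|\cdot\|_\Omega$, and $A^2(\Omega)$ is the closed subspace of analytic functions. The disc with centre $z$ and radius $r$ is $B(z,r)$. An isomorphism is a bounded linear bijection. The essential spectrum $\sigma_\ess(S)$ of a bounded Hilbert space operator $S$ is the set of all $\lambda$ such that $S-\lambda I$ is not Fredholm; its relation to Weyl sequences is discussed at the end of the paper.

Three textbook facts will be needed. First, inversion is continuous in the operator norm. Second, $S$ is invertible if both $S$ and $S^*$ are bounded below. Third, $S$ is not Fredholm if $Se_n\to0$ for some orthonormal sequence $(e_n)$. Indeed, an identity $RS=I-K$ with $R$ bounded and $K$ compact would give $e_n=RSe_n+Ke_n\to0$.

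\section{Preliminaries on periodic analytic functions and the Floquet transform.}\label{sec2}

Throughout, $\Pi$ is a non-empty open subset of a strip $\{|y|<M\}$ such that $\Pi+1=\Pi$, and
\[
\varpi=\Pi\cap\{0<x<1\}.
\]
The translates $\varpi+m$, $m\in\bbZ$, are disjoint and cover $\Pi$ up to a null set. The domains of \cite{T2}, which are glued together from copies of a Lipschitz cell, are of this type.

Let $\eta\in[-\pi,\pi]$. As in \cite{T1} and \cite{T2}, the space $A^2_\eta(\varpi)$ is the closure in $L^2(\varpi)$ of the set of those $f\in A^2(\varpi)$ which extend analytically to a neighbourhood of $\overline\varpi\cap\Pi=\Pi\cap\{0\le x\le1\}$ and satisfy
\begin{equation}\label{bc}
f(1+iy)=e^{i\eta}f(iy)\qquad\text{whenever } iy\in\Pi .
\end{equation}
Taking the closure turns out to add nothing.

\begin{lemma}\label{lem}
The space $A^2_\eta(\varpi)$ consists of the restrictions to $\varpi$ of the analytic functions $f$ on $\Pi$ with $f(z+1)=e^{i\eta}f(z)$ and $\|f\|_\varpi<\infty$. For these functions,
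\begin{equation}\label{point}
|f(z)|\le r^{-1}\|f\|_\varpi\qquad\text{if } B(z,r)\subset\Pi,\ \ 0<r\le\tfrac12 .
\end{equation}
\end{lemma}

\begin{proof}
Such restrictions clearly satisfy \eqref{bc}. Conversely, let $f\in A^2(\varpi)$ have an extension satisfying \eqref{bc}. The rule $f(z+m)=e^{i\eta m}f(z)$, $z\in\overline\varpi\cap\Pi$, defines a continuous function on $\Pi$. It is analytic off the lines $x\in\bbZ$, hence on all of $\Pi$ by Morera's theorem. As $|f|$ is 1-periodic, the mean value property gives $\pi r^2|f(z)|^2\le\|f\|^2_{B(z,r)}\le\|f\|_\varpi^2$, and \eqref{point} follows. By \eqref{point}, a sequence of such functions which converges in $L^2(\varpi)$ converges locally uniformly on $\Pi$, so they form a closed subspace.
\end{proof}

From now on the elements of $A^2_\eta(\varpi)$ are regarded as functions on $\Pi$. We put
\[
H=A^2_0(\varpi),\qquad w_\eta(z)=|e^{i\eta z}|^2=e^{-2\eta y}.
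\]
Since $e^{-2\pi M}\le w_\eta\le e^{2\pi M}$ on $\Pi$, Lemma \ref{lem} shows that
\[
J_\eta:H\to A^2_\eta(\varpi),\qquad J_\eta u(z)=e^{i\eta z}u(z),
\]
is an isomorphism. Let $\cH=L^2(-\pi,\pi;H)$ be the Hilbert space of square integrable $H$-valued functions $g:\eta\mapsto g_\eta$. The function $g_\eta(z)$ is continuous in $z$ and, by \eqref{point}, measurable in $\eta$; hence it is jointly measurable.

\begin{proposition}\label{prop}
The formula
\[
Ug(z)=\frac1{\sqrt{2\pi}}\int_{-\pi}^{\pi}e^{i\eta z}g_\eta(z)\,d\eta,\qquad z\in\Pi,
\]
defines an isomorphism $U:\cH\to A^2(\Pi)$. If $a\in L^\infty(\Pi)$ is 1-periodic, then
\begin{equation}\label{form}
(a\,Ug\,|\,Uh)_\Pi=\int_{-\pi}^{\pi}(a w_\eta g_\eta\,|\,h_\eta)_\varpi\,d\eta\qquad\text{for all } g,h\in\cH .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{point}, the integrand defining $Ug$ is bounded by $C\|g_\eta\|_\varpi$ locally uniformly in $z$, so $Ug$ is analytic on $\Pi$. Fix $z\in\varpi$. Because each $g_\eta$ is periodic, the numbers $Ug(z+m)$, $m\in\bbZ$, are the coefficients of the function $\eta\mapsto e^{i\eta z}g_\eta(z)$ in the orthonormal basis $e^{-im\eta}/\sqrt{2\pi}$ of $L^2(-\pi,\pi)$. Parseval's identity gives
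\[
\sum_{m\in\bbZ}Ug(z+m)\,\overline{Uh(z+m)}=\int_{-\pi}^{\pi}w_\eta(z)\,g_\eta(z)\,\overline{h_\eta(z)}\,d\eta .
\]
Taking $h=g$ and integrating over $\varpi$, we obtain
\[
e^{-\pi M}\|g\|_\cH\le\|Ug\|_\Pi\le e^{\pi M}\|g\|_\cH .
\]
Thus $U$ is bounded and injective, and its range is closed. Multiplying Parseval's identity by $a(z)=a(z+m)$ before integrating yields \eqref{form}.

It remains to see that the range is dense. Let $f\in A^2(\Pi)$ and $f_\varepsilon=e^{-\varepsilon z^2}f$, where $0<\varepsilon\le1$. Since $|e^{-\varepsilon z^2}|\le e^{M^2}e^{-\varepsilon x^2}$ on $\Pi$, dominated convergence gives $f_\varepsilon\to f$ in $A^2(\Pi)$ as $\varepsilon\to0$. Fix $\varepsilon$ and set
\[
g_\eta(z)=\frac1{\sqrt{2\pi}}\sum_{m\in\bbZ}e^{-i\eta(z+m)}f_\varepsilon(z+m).
\]
For $R\ge1$ and $|m|\ge R$, the norm of the $m$th term in $A^2(\Pi\cap\{|x|<R\})$ is at most $e^{\pi M+M^2}e^{-\varepsilon(|m|-R)^2}\|f\|_\Pi$. The series therefore converges in each of these spaces, and so at each point of $\Pi$, uniformly in $\eta$. Hence $g_\eta$ is analytic and 1-periodic, and $\eta\mapsto g_\eta$ is a continuous map into $H$. So $g\in\cH$, and termwise integration gives
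\[
Ug(z)=\sum_{m\in\bbZ}f_\varepsilon(z+m)\,\frac1{2\pi}\int_{-\pi}^{\pi}e^{-i\eta m}\,d\eta=f_\varepsilon(z).\qedhere
\]
\end{proof}

\section{Periodic Toeplitz operators in a fixed space.}\label{sec3}

Let $a\in L^\infty(\Pi)$ be 1-periodic. Denote by $P_\Pi$ and $P_\eta$ the orthogonal projections of $L^2(\Pi)$ onto $A^2(\Pi)$ and of $L^2(\varpi)$ onto $A^2_\eta(\varpi)$. The operators in \eqref{band} are
\[
T_af=P_\Pi(af),\quad f\in A^2(\Pi),\qquad\quad T_{a,\eta}f=P_\eta(af),\quad f\in A^2_\eta(\varpi).
\]
We define operators on $H$ by
\begin{equation}\label{B}
B_\eta=J_\eta^*\,T_{a,\eta}\,J_\eta .
\end{equation}

\begin{lemma}\label{lemB}
We have $\|B_\eta-B_\mu\|\le C|\eta-\mu|$ for all $\eta,\mu\in[-\pi,\pi]$, where $C=2Me^{2\pi M}\|a\|_\infty$. The bounded operator $\cB$ on $\cH$ given by $(\cB g)_\eta=B_\eta g_\eta$ satisfies
\begin{equation}\label{cong}
\cB=U^*\,T_a\,U .
\end{equation}
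\end{lemma}

\begin{proof}
For $u,v\in H$,
\[
(B_\eta u\,|\,v)_\varpi=(aJ_\eta u\,|\,J_\eta v)_\varpi=(aw_\eta u\,|\,v)_\varpi .
\]
The first claim follows since $|w_\eta-w_\mu|\le2Me^{2\pi M}|\eta-\mu|$ on $\Pi$. Moreover, \eqref{form} now reads $(T_aUg\,|\,Uh)_\Pi=(\cB g\,|\,h)_\cH$, which is \eqref{cong}.
\end{proof}

\section{The spectrum and the essential spectrum.}\label{sec4}

The following statement contains Theorem 4.1 of \cite{T2}.

\begin{theorem}\label{main}
Let $\Pi$ be as in Section \ref{sec2}, and let $a\in L^\infty(\Pi)$ be a complex valued 1-periodic function. Then
\[
\sigma(T_a)=\sigma_\ess(T_a)=\bigcup_{\eta\in[-\pi,\pi]}\sigma(T_{a,\eta}).
\]
\end{theorem}

\begin{proof}
We always have $\sigma_\ess(T_a)\subset\sigma(T_a)$. Also, $T_a-\lambda I=T_{a-\lambda}$ and $T_{a,\eta}-\lambda I=T_{a-\lambda,\eta}$ for every $\lambda\in\bbC$. It is thus enough to prove the following two assertions for every symbol $a$.

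\smallskip
{\it $1^\circ$. If all $T_{a,\eta}$ are invertible, then $T_a$ is invertible.}

By \eqref{B}, all $B_\eta$ are invertible. The map $\eta\mapsto B_\eta^{-1}$ is norm continuous, hence bounded, on $[-\pi,\pi]$. Applying it pointwise gives a bounded inverse of $\cB$, and $T_a$ is invertible by \eqref{cong}.

\smallskip
{\it $2^\circ$. If some $T_{a,\mu}$ is not invertible, then $T_a$ is not Fredholm.}

By \eqref{B}, $B_\mu$ is not invertible, so $B_\mu$ or $B_\mu^*$ fails to be bounded below. Replacing $a$ by $\bar a$ replaces $T_a$ and $B_\mu$ by their adjoints. We may therefore assume that $B_\mu u_n\to0$ for some unit vectors $u_n\in H$. Choose pairwise disjoint intervals $I_n\subset[-\pi,\pi]\cap[\mu-\frac1n,\mu+\frac1n]$ of length $|I_n|>0$, with indicator functions $\chi_n$. The functions
\[
e_n:\eta\mapsto|I_n|^{-1/2}\chi_n(\eta)\,u_n
\]
are orthonormal in $\cH$, and by Lemma \ref{lemB},
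\[
\|\cB e_n\|_\cH\le\sup_{\eta\in I_n}\|B_\eta u_n\|_\varpi\le\|B_\mu u_n\|_\varpi+\frac Cn\longrightarrow0 .
\]
Hence $\cB$ is not Fredholm, and by \eqref{cong} neither is $T_a$.
\end{proof}

{\it Remarks.} $(i)$ In \cite{T2}, points of the essential spectrum are detected by Weyl singular sequences, that is, by unit vectors $f_n$ with $(T_a-\lambda I)f_n\to0$ and no convergent subsequence. Our proof also determines when these exist: {\it there is such a sequence if and only if some $T_{a,\mu}-\lambda I$ is not bounded below.}

To see this, take $\lambda=0$. If $T_{a,\mu}$ is not bounded below, then neither is $B_\mu$. The vectors $Ue_n/\|Ue_n\|_\Pi$, with $e_n$ as in $2^\circ$, then tend weakly to zero and form a singular sequence by \eqref{cong}. If all $T_{a,\eta}$ are bounded below, the continuous function $\eta\mapsto\inf_{\|u\|=1}\|B_\eta u\|_\varpi$ has a positive minimum, so $\cB$ and $T_a$ are bounded below.

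For real symbols, such as those in the applications in \cite{T2}, the operators $T_{a,\eta}$ are self-adjoint. Every point of the set \eqref{band} then has a singular sequence.

\smallskip
$(ii)$ For complex symbols, the passage to the adjoint in $2^\circ$ cannot be omitted, and \eqref{band} would be false if $\sigma_\ess$ were defined by singular sequences of $T_a$ alone. Take $\Pi=\{|y|<1\}$ and $a(z)=e^{2\pi iz}-1$, so that $T_a$ and $T_{a,0}$ act by multiplication by $a$. Since $a(0)=0$, the constant $1$ is not in the range of $T_{a,0}$, and $0\in\sigma(T_{a,0})$.

On the other hand, $|a|\ge c>0$ on $E=\Pi\setminus\bigcup_{m\in\bbZ}B(m,\frac14)$. For $f\in A^2(\Pi)$, the circular means of $|f|^2$ increase with the radius. The integral of $|f|^2$ over $B(m,\frac14)$ is therefore at most its integral over $B(m,\frac12)\setminus B(m,\frac14)$, and
\[
\|f\|_\Pi^2\le2\int_E|f|^2\,dA\le2c^{-2}\|T_af\|_\Pi^2 .
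\]
Thus $T_a$ has no singular sequence at $0$. Points of this kind are not reached by the argument of \cite{T2}, which starts from an approximate eigenvector of $T_{a,\mu}$, but they are covered by Theorem \ref{main}.

\end{document}
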